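# The anelastic limit for large ill-prepared data in bounded domains: full lifespan, global existence and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou and Wang recently justified the anelastic approximation, with rate $O(\varepsilon)$, for ill-prepared strong solutions of the compressible Navier–Stokes equations in a bounded domain. Their result holds on a short time interval. We prove existence, uniform bounds and the rate $O(\varepsilon)$ on the whole lifespan of the anelastic solution, for arbitrarily large ill-prepared data, in a generic three-dimensional domain. If the anelastic solution is global, so is the compressible one, and the error is $O(\varepsilon e^{-ct})$. The same holds in every three-dimensional domain if the acoustic energy is below an $\varepsilon$-independent threshold, and in every planar domain with no size restriction. The data need one uniformly bounded derivative fewer than before. We also show that the rate is optimal.

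## 1. Introduction and results

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain. We also allow $\Omega\subset\mathbb R^2$, regarding planar fields as three-dimensional fields independent of the third variable. Consider

$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\varepsilon^{-2}(\nabla\rho^\gamma-\rho\nabla g)=\mathcal Lu,\tag{1.1}$$

$$u\cdot n=0,\qquad n\times\operatorname{curl}u=0\quad\text{on }\partial\Omega.\tag{1.2}$$

Here $\gamma>1$ and $\mathcal L=\nu\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl}$ with $\mu,\nu>0$. The potential $g$ is smooth on the whole space and positive on $\overline\Omega$. Put

$$h(\rho)=\tfrac{\gamma}{\gamma-1}\rho^{\gamma-1},\qquad b=h^{-1}(g),\qquad a=1/h'(b).$$

Then $b$ is the hydrostatic density. The setting of Ou and Wang [OW] is $g=\Lambda-x_3$. A constant $g$ gives the classical low Mach number limit.

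We write $\|\cdot\|$ and $\|\cdot\|_j$ for the $L^2$ and $H^j$ norms. The subscripts $a$ and $b$ denote the $L^2$ products and norms with weights $a$ and $b$. Let $Q$ be the $(\cdot,\cdot)_b$-orthogonal projection onto gradients, and let $P=I-Q$. The weighted Helmholtz projection of [OW] is $H_b[m]=bP(m/b)$. The anelastic system is

$$v=Pv,\qquad v_t+P(v\cdot\nabla v)=P(b^{-1}\mathcal Lv),\tag{1.3}$$

with the boundary conditions (1.2). A *strong solution* of (1.3) is one in $C_tH^1\cap L^2_{t,\rm loc}H^2$.

### Previous results

For weak solutions, the anelastic limit was proved without a rate by Masmoudi [M2] and by Feireisl, Málek, Novotný and Straškraba [FMNS].

For strong solutions in bounded domains, the best result I know is [OW, Theorems 1.3–1.5]. It assumes data uniformly bounded in $H^2$, weighted bounds on third space derivatives and second time derivatives, and compatibility conditions on $u_t(0)$. It gives uniform bounds on a short interval $[0,T]$ determined by the size of the data, and on that interval

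$$\|H_b[\rho u]-bv\|_{L^\infty L^2\cap L^2H^1}\le C\big(\|H_b[\rho_0u_0]-bv(0)\|+\varepsilon\big).$$

The large-data results for constant $b$ in bounded domains [OY, MRS] are also local in time. Global solutions of (1.1)–(1.2) are known for small total energy at fixed Mach number [CHS].

Existence on the whole lifespan of the limit flow is known for constant $b$ without boundaries. In the whole space it rests on dispersion [D1, F]. On tori it rests on the explicit spectrum [G, M1, D2]. Neither tool is available in a general bounded domain.

### New results

Define

$$q=\frac{h(\rho)-h(b)}{\varepsilon},\qquad U=(q,u),\qquad E=\|U\|_1^2+\varepsilon^2\|U\|_2^2,\qquad D=\|U\|_2^2+\varepsilon^2\|u\|_3^2.$$

Call $(\rho_0,u_0)\in H^2$ *admissible* if $\rho_0>0$ on $\overline\Omega$, $\int\rho_0=\int b$, and $u_0$ satisfies (1.2). The data of [OW] are admissible, with $E(0)$ uniformly bounded.

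Let $A=-a^{-1}\operatorname{div}(b\nabla\,\cdot)$ with Neumann conditions. It is self-adjoint for $(\cdot,\cdot)_a$. Write its eigenvalues as $0<\lambda_1^2\le\lambda_2^2\le\cdots$, with $\lambda_j>0$. Call $\Omega$ **nonresonant** if

$$\lambda_j+\lambda_k\ne\lambda_l\qquad\text{for all }j,k,l\ge1.$$

All constants may depend on $\Omega,g,\gamma,\mu,\nu$.

**Theorem 1.** *There are $\alpha,c_*>0$ and, for each $R\ge1$, constants $\varepsilon_0,\delta,C_R>0$ with the following property. Let $0<T\le\infty$, and let $v$ be a strong solution of (1.3) on $[0,T)$ with*

$$\sup_{t<T}\|v\|_1^2+\int_0^T\|v\|_2^2\,dt\le R^2.\tag{1.4}$$

*Let $\varepsilon\le\varepsilon_0$, take admissible data with $E(0)\le R^2$, and put $r_0=\|H_b[\rho_0u_0]-bv(0)\|$. Assume any one of the following:*

- *(a) $\Omega$ is nonresonant and $r_0\le\delta$;*
- *(b) $r_0+\|q_0\|+\|Qu_0\|\le\delta$;*
- *(c) $\Omega\subset\mathbb R^2$;*
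- *(d) $T\le c_*R^{-4}$.*

*Then the strong solution of (1.1)–(1.2) exists on $[0,T)$, and*

$$\sup_{t<T}e^{\alpha t}E+\int_0^Te^{\alpha t}D\,dt\le C_R,\tag{1.5}$$

$$\sup_{t<T}e^{\alpha t}\|H_b[\rho u]-bv\|^2+\int_0^Te^{\alpha t}\|H_b[\rho u]-bv\|_1^2\,dt\le C_R(r_0+\varepsilon)^2.\tag{1.6}$$

**Theorem 2.** *Fix $g$, $\gamma$ and a smooth bounded domain $\Omega_0\subset\mathbb R^3$. Among smooth embeddings $\Phi:\overline{\Omega}_0\to\{g>0\}$, with the $C^\infty$ topology, those for which $\Phi(\Omega_0)$ is nonresonant form a dense $G_\delta$ set.*

**Corollary 3.** *Let $\Omega$ be nonresonant or planar, and let $v$ be a strong solution of (1.3) on $[0,T_*)$. Take admissible data with $E(0)$ bounded and $Pu_0^\varepsilon\to v(0)$ in $L^2$. Then the compressible lifespans satisfy $\liminf_{\varepsilon\to0}T^\varepsilon\ge T_*$.*

*If $T_*=\infty$, then for small $\varepsilon$ we have $T^\varepsilon=\infty$, and (1.5)–(1.6) hold with $T=\infty$. This covers irrotational initial velocities of any size, for which $v=0$, and every $v(0)\in PH^1$ in the planar case.*

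**Proposition 4.** *In any domain on which $g$ is nonconstant, there are uniformly smooth admissible data, with $v=0$ and $r_0=0$, such that for every sufficiently small fixed $T>0$,*

$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\sup_{t\le T}\|H_b[\rho u]\|>0.$$

Case (d) gives the short-time rate theorem of [OW] under weaker hypotheses. Cases (a)–(c) remove the short-time restriction, with no Diophantine condition on the frequencies. I do not treat long times for large acoustic energy in resonant three-dimensional domains. The uniform bounds are in the norms $E$ and $D$, which match the larger data class; the higher norms of [OW] are not propagated here.

The proof starts from an energy inequality whose only uncontrolled term is one fixed cubic form. Dissipation absorbs its high acoustic frequencies, and a finite-dimensional normal form removes the low ones. The error estimate controls the rest.

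Several ingredients are borrowed. The norm $E$ is modelled on Danchin's hybrid norms [D1], and Section 3 uses the effective viscous flux [Ho]. The corrector in Section 4 follows the time-averaging idea of [C, OW]. The normal form is in the spirit of [S, G]. Theorem 2 uses Henry's method of rapidly oscillating boundary perturbations [He]; see [PS] for generic nonresonance of Dirichlet eigenvalues.

## 2. Preliminaries

The constants $c,C$ depend only on the fixed parameters, while $C_K$ may also depend on $K$. None depends on $\varepsilon$ or on time.

Put $\mathcal V=\{\varphi\in H^1:\varphi\cdot n=0\}$, $\operatorname{div}_b=a^{-1}\operatorname{div}(b\,\cdot)$, and

$$B(u,\varphi)=\int_\Omega\nu\operatorname{div}u\operatorname{div}\varphi+\mu\operatorname{curl}u\cdot\operatorname{curl}\varphi.$$

For $\varphi\in\mathcal V$ and $u$ satisfying (1.2), integration by parts and the standard div–curl and Lamé estimates (see [CHS, §2.1]) give

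$$B(\varphi,\varphi)\ge c\|\varphi\|_1^2,\qquad -\int\mathcal Lu\cdot\varphi=B(u,\varphi),\qquad \|u\|_{j+2}\le C\|\mathcal Lu\|_j\quad(j=0,1).\tag{2.1}$$

Also $(\operatorname{div}_b\varphi,p)_a=-(\varphi,\nabla p)_b$. By Neumann regularity, $P$ and $Q$ are bounded on each $H^j$.

Write $d=\operatorname{div}_bu$, $\omega=\operatorname{curl}u$ and $\kappa=\nu a/b^2$. Then

$$b^{-1}\mathcal Lu=\nabla(\kappa d)-\mu b^{-1}\operatorname{curl}\omega+\mathcal Ru,\qquad Q(b^{-1}\operatorname{curl}\omega)=0,\tag{2.2}$$

where $\mathcal R$ is a first-order operator with smooth coefficients. The second identity follows from $n\times\omega=0$.

**Local theory.** For fixed $\varepsilon$, admissible data generate a unique maximal solution on $[0,T^\varepsilon)$ with

$$\rho>0,\qquad(\rho,u)\in C_tH^2,\qquad u\in L^2_{t,\rm loc}H^3,\qquad u_t\in L^2_{t,\rm loc}H^1.$$

It can be continued while $\|(\rho,u)\|_2+\|1/\rho\|_{L^\infty}$ stays bounded. This is the classical local theory; see [V], and [Hu] for slip conditions.

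The usual iteration applies unchanged under (1.2). Given a velocity, one solves the continuity equation, and then the linear equation for $\rho u_t-\mathcal Lu$ by Galerkin's method in the eigenfunctions of $\mathcal L$. For a short time, the time-differentiated energy estimate and (2.1) bound the iterates in the class above, and the velocities contract in $L^\infty L^2\cap L^2H^1$.

**Cubic forms.** Set

$$[V]=\|V\|_1^{1/2}\|V\|_2^{1/2},\qquad\{W\}=\|W\|^{1/2}\|W\|_1^{1/2}.$$

The Agmon, Sobolev and trace inequalities give

$$\|V\|_{L^\infty}+\|\nabla V\|_{L^3}\le C[V],\qquad\|W\|_{L^3}+\|W\|_{L^2(\partial\Omega)}\le C\{W\},\qquad\|VW\|_1\le C[V]\|W\|_1.\tag{2.3}$$

**Lemma 5.** *For $m\in C^\infty(\overline\Omega)$, each of*

$$\int mVW_1W_2,\qquad\int m(\partial_iV)W_1W_2,\qquad\int mVW_1\partial_iW_2$$

*is bounded in absolute value by $C_m[V]\{W_1\}\{W_2\}$.*

*Proof.* The first two bounds follow from Hölder's inequality. For the third integral $I$, put $x=\|W_1\|\|W_2\|_1$ and $y=\|W_1\|_1\|W_2\|$, so that $\sqrt{xy}=\{W_1\}\{W_2\}$. Directly, $|I|\le C[V]x$. Integrating by parts and using (2.3) gives $|I|\le C[V](y+\sqrt{xy})$. Use the first bound if $x\le y$ and the second otherwise. ∎

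A *good cubic form* $\mathcal T(U)$ is a finite sum of such integrals, in which $V$ is a component of $U$ and $W_1,W_2$ are components of $U$ or $\nabla U$. By Lemma 5, its symmetric trilinear form satisfies

$$|\mathcal T(U_1,U_2,U_3)|\le C[U_1][U_2][U_3].\tag{2.4}$$

## 3. The energy inequality

Since $\rho h'(\rho)=(\gamma-1)h(\rho)$, system (1.1) is equivalent to

$$U_t+\varepsilon^{-1}LU=f,\qquad LU=(\operatorname{div}_bu,\nabla q),\tag{3.1}$$

where

$$f_1=-u\cdot\nabla q-(\gamma-1)q\operatorname{div}u,\qquad f_2=\rho^{-1}\mathcal Lu-u\cdot\nabla u.$$

In Sections 3–5 we work on a time interval where $E\le K$, with $K\ge1$. We take $\varepsilon$ small depending on $K$, and put $\eta=(\varepsilon K)^{1/2}\ll1$. Then $\varepsilon[U]\le\eta$ and $[U]\le(ED)^{1/4}$.

As $\rho=h^{-1}(g+\varepsilon q)$, we have $b/2\le\rho\le2b$. By (2.3), for $j=0,1$,

$$\|(\rho^{\pm1}-b^{\pm1})W\|_j\le C\eta\|W\|_j,\qquad\|f_1\|_j+\|u\cdot\nabla u\|_j\le C[U]\|U\|_{j+1}.\tag{3.2}$$

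A dot denotes $\varepsilon\partial_t$, so $\dot U=-LU+\varepsilon f$. It follows that

$$\|f\|\le C_KD^{1/2},\qquad\|\dot U\|\le CE^{1/2},\qquad\|\dot U\|_1+\|\varepsilon f\|_1\le CD^{1/2}.\tag{3.3}$$

Finally, $\int(\rho-b)=0$ and $\rho-b=\varepsilon aq+O(\varepsilon^2q^2)$. Hence

$$\Big|\int aq\Big|\le C\varepsilon\|q\|^2,\qquad\|q\|\le C\|\nabla q\|.\tag{3.4}$$

**Proposition 6.** *There are a functional $\mathcal E$ with $cE\le\mathcal E\le CE$, a constant $c_0>0$ and a good cubic form $\mathcal T$ such that*

$$\mathcal E'+c_0D\le\mathcal T(U).\tag{3.5}$$

*Both $c_0$ and $\mathcal T$ are independent of $K$ and $\varepsilon$.*

*Proof.* **Step 0: physical energy.** The functional

$$E_0=\int_\Omega\Big(\tfrac12\rho|u|^2+\varepsilon^{-2}\int_b^\rho(h(s)-g)\,ds\Big)dx$$

satisfies

$$E_0'+B(u,u)=0,\qquad\big|E_0-\tfrac12\|q\|_a^2-\tfrac12\|u\|_b^2\big|\le C\varepsilon\int|q||U|^2.\tag{3.6}$$

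In particular, $E_0$ is comparable to $\|U\|^2$.

**Step 1: first space derivatives.** Let

$$E_1=\tfrac12\big(\|\nabla q\|_b^2+\|d\|_a^2+\|\omega\|^2\big),\qquad Mu=-\nabla d+b^{-1}\operatorname{curl}\omega.$$

The boundary conditions give $E_1'=(\nabla q_t,\nabla q)_b+(u_t,Mu)_b$. By (2.2), the singular terms in these two products are $\mp\varepsilon^{-1}(\nabla d,\nabla q)_b$, and they cancel. Thus

$$E_1'=(\rho^{-1}\mathcal Lu,Mu)_b+\mathcal T_1(U),\qquad\mathcal T_1(U)=(\nabla f_1,\nabla q)_b-(u\cdot\nabla u,Mu)_b.$$

The form $\mathcal T_1$ is good. Again by (2.2),

$$(b^{-1}\mathcal Lu,Mu)_b=-(\nabla(\kappa d),\nabla d)_b-\mu\|b^{-1}\operatorname{curl}\omega\|_b^2+(\mathcal Ru,Mu)_b.$$

By (2.1), $\|u\|_2\le C(\|\nabla d\|+\|\operatorname{curl}\omega\|+\|u\|_1)$. Replacing $b^{-1}$ by $\rho^{-1}$ in front of $\mathcal Lu$ costs $C\eta\|u\|_2^2$. Therefore

$$E_1'+c\|u\|_2^2\le C\|u\|_1^2+\mathcal T_1(U).\tag{3.7}$$

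**Step 2: one time derivative.** Let $E_2=\frac12(\|\dot q\|_a^2+\|\dot u\|_b^2)$. Apply $\varepsilon\partial_t$ to (3.1). The resulting velocity equation holds in $L^2_{t,\rm loc}\mathcal V'$, and $\dot u\in L^2_{t,\rm loc}\mathcal V$, so we may test with $\dot U$. The singular terms cancel, leaving

$$E_2'+B(\dot u,b\rho^{-1}\dot u)=\varepsilon\big((\rho^{-1})_t\mathcal Lu,\dot u\big)_b+\mathcal C(U;\dot U,\dot U),$$

where

$$\begin{aligned}\mathcal C(U;\dot U,\dot U)={}&-\big(\dot u\cdot\nabla q+u\cdot\nabla\dot q+(\gamma-1)(\dot q\operatorname{div}u+q\operatorname{div}\dot u),\dot q\big)_a\\&-(\dot u\cdot\nabla u+u\cdot\nabla\dot u,\dot u)_b.\end{aligned}$$

By (2.1) and (3.2), the $B$ term is at least $c\|\dot u\|_1^2$. We have $|(\rho^{-1})_t|\le C|\dot q|$ and $\varepsilon\|u\|_2\le\varepsilon^{1/2}(ED)^{1/4}$. So the first term on the right is at most

$$C\varepsilon\{\dot q\}\|u\|_2\|\dot u\|_1\le C\eta D.$$

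Define the good form $\mathcal T_2(U)=\mathcal C(U;LU,LU)$. By (3.3), $\{\varepsilon f\}\le C_K\varepsilon^{1/2}D^{1/2}$. Lemma 5 gives

$$|\mathcal C(U;\dot U,\dot U)-\mathcal T_2(U)|\le C[U]\{\varepsilon f\}\big(\{\dot U\}+[U]\big)\le C_K\varepsilon^{1/2}D.$$

Hence

$$E_2'+c\|\dot u\|_1^2\le\mathcal T_2(U)+C_K\varepsilon^{1/2}D.\tag{3.8}$$

**Step 3: second derivatives of $q$.** Let $F=q-\varepsilon\kappa d$. Applying $Q$ to the velocity equation and using (2.2), we get

$$\nabla F=Q\big(-\dot u+\varepsilon\mathcal Ru+\varepsilon(\rho^{-1}-b^{-1})\mathcal Lu-\varepsilon u\cdot\nabla u\big).$$

Thus $\|\nabla F\|_1\le C\|\dot u\|_1+C\eta D^{1/2}$. The definition of $F$ also gives

$$\|\varepsilon\nabla^2d-\kappa^{-1}(\nabla^2q-\nabla^2F)\|\le C\varepsilon\|u\|_2.$$

Let $E_3=\frac12\varepsilon^2\|\nabla^2q\|^2$. The usual $H^2$ estimate for the transport equation of $q$, with $u\cdot n=0$, reads

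$$E_3'+\int\varepsilon\nabla^2d:\nabla^2q\le C\varepsilon^2\big([\nabla u]\|q\|_2^2+[q]\|u\|_3\|q\|_2\big).$$

Here we applied (2.3) to the products $\nabla u\,\nabla^2q$, $\nabla^2u\,\nabla q$ and $q\,\nabla^3u$. Since $[\nabla u]\le C\varepsilon^{-1/2}D^{1/2}$, the right side is at most $C\eta D$. Therefore

$$E_3'+c\|\nabla^2q\|^2\le C\|\dot u\|_1^2+C\eta D.\tag{3.9}$$

**Step 4: summation.** We have $\varepsilon\mathcal Lu=\rho(\dot u+\nabla q+\varepsilon u\cdot\nabla u)$. With (2.1), (3.2) and (3.4), this gives

$$\varepsilon\|u\|_{j+2}\le C(\|\dot u\|_j+\|U\|_{j+1})\quad(j=0,1),\qquad\|q\|_1\le C(\|\dot u\|+\|u\|_2).$$

So $E_0+E_1+E_2+E_3$ is comparable to $E$, and

$$D\le C\big(\|u\|_2^2+\|\dot u\|_1^2+\|\nabla^2q\|^2\big).$$

Take $\mathcal E=C_1E_0+E_1+C_1E_2+E_3$ and $\mathcal T=\mathcal T_1+C_1\mathcal T_2$, with $C_1$ a large fixed constant. Adding (3.6)–(3.9) with these weights and absorbing $C_K\varepsilon^{1/2}D$ proves (3.5). ∎

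For a strong solution of (1.3), testing with $v$ gives

$$\tfrac12(\|v\|_b^2)'+B(v,v)=0.\tag{3.10}$$

Now test with $Mv=b^{-1}\operatorname{curl}\operatorname{curl}v$, as in Step 1. For $C_2$ large, $\mathcal E_v=C_2\|v\|_b^2+\|\operatorname{curl}v\|^2$ is comparable to $\|v\|_1^2$ and satisfies

$$\mathcal E_v'+c\|v\|_2^2\le C\|v\|_{L^\infty}\|v\|_1\|v\|_2.\tag{3.11}$$

As for the Navier–Stokes equations, this estimate and Galerkin's method give a local strong solution for each datum in $PH^1$. It can be continued while its $H^1$ norm stays bounded.

## 4. An error estimate independent of the time interval

Write $u=w+\nabla\psi$, with $w=Pu$ and $\int a\psi=0$. Then $\partial_n\psi=0$ and $A\psi=-d$. Let $A^{-1}$ be the inverse of $A$ on the orthogonal complement of the constants, extended by zero on constants. The first equation of (3.1) gives

$$\nabla\psi=\varepsilon(\xi_t-\nabla A^{-1}f_1),\qquad\xi=\nabla A^{-1}q,\qquad\|\xi\|_{j+1}\le C\|q\|_j.\tag{4.1}$$

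**Proposition 7.** *Let $\Omega$ be any domain as in Section 1. Suppose that, on $[0,T)$,*

$$\sup E+\int D\le K,\qquad\sup\|v\|_1^2+\int\|v\|_2^2\le K.$$

*For $\varepsilon$ small depending on $K$, (1.5) and (1.6) hold with $C_K$ in place of $C_R$. The bound (1.6) also holds for $y=w-v$ in place of $H_b[\rho u]-bv$.*

*Proof.* **Decay.** By (3.5), (2.4) and Young's inequality, $\mathcal E'+\frac{c_0}2D\le CD\,\mathcal E$. Likewise, (3.11) gives $\mathcal E_v'+c\|v\|_2^2\le C\|v\|_2^2\mathcal E_v$. Note that $\mathcal E\le CD$ and $\mathcal E_v\le C\|v\|_2^2$. Put $\Theta=D+\|v\|_2^2$. For a small fixed $\alpha$, Gronwall's lemma yields

$$\sup e^{\alpha t}(E+\|v\|_1^2)+\int_0^Te^{\alpha t}\Theta\,dt\le C_K.\tag{4.2}$$

**The error equation.** We have $u\cdot\nabla u=\omega\times u+\frac12\nabla|u|^2$ and $\omega=\operatorname{curl}w$. Therefore, for $\varphi\in PH^1$,

$$\begin{aligned}(y_t,\varphi)_b+B(y,\varphi)={}&-(\operatorname{curl}y\times u+\operatorname{curl}v\times y,\varphi)_b\\&+\ell(\nabla\psi,\varphi)+\big((\rho^{-1}-b^{-1})\mathcal Lu,\varphi\big)_b,\end{aligned}$$

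where $\ell(X,\varphi)=-B(X,\varphi)-(\operatorname{curl}v\times X,\varphi)_b$.

Define the corrector

$$Y=P(\nu b^{-1}\nabla\operatorname{div}\xi-\operatorname{curl}v\times\xi).$$

Then $(Y,\varphi)_b=\ell(\xi,\varphi)$, and (4.1) gives

$$\|Y\|\le C_KE^{1/2},\qquad\|Y\|_1\le C_K\Theta^{1/2}.\tag{4.3}$$

Both $\xi$ and $\varphi$ are tangent to $\partial\Omega$, so $\xi\times\varphi$ is normal. Hence there is no boundary term in

$$(\operatorname{curl}v\times\xi,\varphi)_b=\int v\cdot\operatorname{curl}(\xi\times b\varphi).$$

This expression can be differentiated in time using only $v_t\in L^2L^2$. By (4.1), $\tilde y=y-\varepsilon Y$ satisfies

$$\tfrac{d}{dt}(\tilde y,\varphi)_b+B(y,\varphi)=-(\operatorname{curl}y\times u+\operatorname{curl}v\times y,\varphi)_b+\varepsilon G(\varphi),\tag{4.4}$$

where

$$G(\varphi)=\int v_t\cdot\operatorname{curl}(\xi\times b\varphi)-\ell(\nabla A^{-1}f_1,\varphi)+\varepsilon^{-1}\big((\rho^{-1}-b^{-1})\mathcal Lu,\varphi\big)_b.$$

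Equation (1.3) gives $\|v_t\|\le C_K\|v\|_2$. Estimating the three terms in order,

$$|G(\varphi)|\le C\Big(\|v_t\|\|\xi\|_2+(1+\|v\|_1)\|f_1\|+\|q\|_{L^3}\|u\|_2\Big)\|\varphi\|_1\le C_K\Theta^{1/2}\|\varphi\|_1.$$

**The estimate.** We may thus test (4.4) with $\tilde y$. The convection term is at most $C\Theta^{1/2}\|y\|_1\|\tilde y\|$. By (4.3) and Young's inequality,

$$(\|\tilde y\|_b^2)'+c\|\tilde y\|_1^2\le C_K\Theta\,(\|\tilde y\|_b^2+\varepsilon^2).$$

Decrease $\alpha$ if necessary, multiply by $e^{\alpha t}$, and use Gronwall's lemma with (4.2) and (4.3). This gives

$$\sup e^{\alpha t}\|y\|^2+\int_0^Te^{\alpha t}\|y\|_1^2\,dt\le C_K(\|y(0)\|+\varepsilon)^2.$$

Finally, $H_b[\rho u]-bv=by+H_b[(\rho-b)u]$, and

$$\|(\rho-b)u\|\le C\varepsilon E,\qquad\|(\rho-b)u\|_1\le C_K\varepsilon D^{1/2}.$$

Hence $\|y(0)\|\le C_K(r_0+\varepsilon)$, and (1.6) follows from (4.2). ∎

## 5. Removing the acoustic self-interaction

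Let $Z=(q,\nabla\psi)$ be the acoustic part of $U$.

**Proposition 8.** *Let $\Omega$ be nonresonant, let $E\le K$, and let $\varepsilon$ be small depending on $K$. There is a functional $\mathcal N$ such that*

$$|\mathcal N|\le C_KE,\qquad\mathcal T(Z)+\varepsilon\mathcal N'\le\tfrac{c_0}2D.\tag{5.1}$$

*Proof.* Let $\phi_j$ be real orthonormal eigenfunctions with $A\phi_j=\lambda_j^2\phi_j$. For $N\ge1$, let $\Pi_N$ be the spectral projection onto $0<\lambda_j\le N$, and put $Z_N=(\Pi_Nq,\nabla\Pi_N\psi)$.

**High frequencies.** We claim that, for $\varepsilon$ small depending on $K$ and $N$,

$$\|Z_N\|_1\le CE^{1/2},\qquad\|Z_N\|_2\le CD^{1/2},\qquad\|Z-Z_N\|_1\le CN^{-1}D^{1/2},\tag{5.2}$$

with $C$ independent of $K$ and $N$.

Suppose $\int ap=0$. Then $\|p\|_s$ is comparable to $\|A^{s/2}p\|_a$ for $s=1$. If $\partial_np=0$, the same holds for $s=2,3$. This proves the bounds for $\psi$. It also shows that $\|\Pi_Np\|_1\le C\|p\|_1$ and $\|\Pi_Np\|_2\le CN\|p\|_1$ for all $p\in H^1$.

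The function $q$ need not satisfy the Neumann condition, but $\tilde q=-\varepsilon\psi_t$ does. We have $\int a\tilde q=0$ and

$$\nabla\tilde q=-Q\dot u=\nabla q-\varepsilon Qf_2.$$

By (3.3) and (3.4), $\|\tilde q\|_2\le CD^{1/2}$ and $\|q-\tilde q\|_1\le C_K\varepsilon D^{1/2}$. Splitting $q=\tilde q+(q-\tilde q)$ gives

$$\|\Pi_Nq\|_2\le(C+C_KN\varepsilon)D^{1/2},\qquad\|q-\Pi_Nq\|_1\le(CN^{-1}+C_K\varepsilon)D^{1/2}.$$

This proves (5.2). By (2.4),

$$|\mathcal T(Z)-\mathcal T(Z_N)|\le C[Z-Z_N]\big([Z]+[Z_N]\big)^2\le C(K/N)^{1/2}D.$$

Fix $N$ as a large multiple of $K$, so that the right side is at most $c_0D/4$.

**Low frequencies.** For $0<\lambda_j\le N$, put $\lambda_{-j}=-\lambda_j$ and

$$z_{\pm j}=(q,\phi_j)_a\pm i\lambda_j^{-1}(u,\nabla\phi_j)_b.$$

For indices of either sign, (3.1) gives

$$z_j'=-i\varepsilon^{-1}\lambda_jz_j+O(\|f\|),\qquad|z_j|\le C\|U\|.$$

The field $Z_N$ is linear in the $z_j$. So $\mathcal T(Z_N)=\sum t_{jkl}z_jz_kz_l$, a finite sum with coefficients independent of $\varepsilon$. By nonresonance, $\lambda_j+\lambda_k+\lambda_l\ne0$ for all signed indices. Set

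$$\mathcal N=\operatorname{Re}\sum\frac{t_{jkl}\,z_jz_kz_l}{i(\lambda_j+\lambda_k+\lambda_l)}.$$

Then $|\mathcal N|\le C_K\|U\|^3\le C_KE$, and by (3.3),

$$|\varepsilon\mathcal N'+\mathcal T(Z_N)|\le C_K\varepsilon\|U\|^2\|f\|\le C_K\varepsilon D\le\tfrac{c_0}4D.\qquad∎$$

## 6. Proofs of Theorem 1, Corollary 3 and Proposition 4

### Proof of Theorem 1

Let $X(t)=\sup_{s\le t}E(s)+\int_0^tD$. We find $K=K(R)\ge4R^2$, and then $\delta$ and $\varepsilon_0$, such that for $t<\min(T,T^\varepsilon)$,

$$X(t)\le K\quad\Longrightarrow\quad X(t)\le K/2.\tag{6.1}$$

Continuity of $X$ and the continuation criterion then give $T^\varepsilon\ge T$ and $X\le K$ on $[0,T)$. Proposition 7 gives (1.5) and (1.6).

So assume $X(t)\le K$. In each case we bound $X(t)$ by a quantity depending on $R$ but not on $K$. Taking $K$ at least twice that quantity proves (6.1).

**Case (a).** Since $U-Z=(0,v)+(0,y)$ and $[Z]\le C[U]$, (2.4) gives

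$$|\mathcal T(U)-\mathcal T(Z)|\le C([v]+[y])(ED)^{1/2}\le\tfrac{c_0}4D+C([v]^2+[y]^2)E.$$

For small $\varepsilon$, the functional $\tilde{\mathcal E}=\mathcal E+\varepsilon\mathcal N$ lies between $\mathcal E/2$ and $2\mathcal E$. By (3.5) and (5.1),

$$\tilde{\mathcal E}'+\tfrac{c_0}4D\le C([v]^2+[y]^2)\tilde{\mathcal E}.$$

By (1.4), $\int_0^t[v]^2\le R^2$. By Proposition 7,

$$\int_0^t[y]^2\le\|y\|_{L^2H^1}\|y\|_{L^2H^2}\le C_K(\delta+\varepsilon)\le1,$$

once $\delta$ and $\varepsilon_0$ are small depending on $K$. Gronwall's lemma gives $X(t)\le CR^2e^{C(R^2+1)}$.

**Case (b).** It suffices to prove (5.1) with $\mathcal N=0$, since the argument for (a) then applies. As $u=v+y+\nabla\psi$,

$$B(u,u)\ge B(v,v)+2B(v,y)+2B(v,\nabla\psi).$$

Subtract the integrated identity (3.10) from the integrated identity (3.6). Use $\|u\|_b^2=\|w\|_b^2+\|\nabla\psi\|_b^2$ and the bounds on $y$ from Proposition 7. For $s\le t$ we obtain

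$$\|Z(s)\|^2\le C\|Z(0)\|^2+C_K(r_0+\varepsilon)+C\Big|\int_0^sB(v,\nabla\psi)\Big|.$$

Since $\operatorname{div}v=-v\cdot\nabla\log b$, (4.1) gives

$$B(v,\nabla\psi)=-\varepsilon\nu\int(v\cdot\nabla\log b)\operatorname{div}(\xi_t-\nabla A^{-1}f_1).$$

Integrating by parts in time, we find

$$\Big|\int_0^sB(v,\nabla\psi)\Big|\le C\varepsilon\Big(\sup\|v\|\|q\|+\int_0^s\big(\|v_t\|\|q\|+\|v\|\|f_1\|\big)\Big)\le C_K\varepsilon.$$

Thus $\|Z\|^2\le C_K(\delta+\varepsilon)$. By (2.4) and $\|Z\|_1^2\le C\|Z\|\|Z\|_2$,

$$|\mathcal T(Z)|\le C(\|Z\|\|Z\|_1)^{1/2}\|Z\|_2^2\le C_K(\delta+\varepsilon)^{1/4}D\le\tfrac{c_0}2D$$

for small $\delta$ and $\varepsilon_0$.

**Case (c).** By (3.6), $\sup\|U\|^2+\int_0^t\|u\|_1^2\le CR^2$. By (3.1),

$$\varepsilon\tfrac d{dt}(u,\nabla q)_b=-\|\nabla q\|_b^2+\|d\|_a^2+\varepsilon(f_2,\nabla q)_b-\varepsilon(f_1,d)_a.$$

With (3.3) and (3.4), this gives $\int_0^t\|U\|_1^2\le CR^2+C_K\varepsilon$, and we take $C_K\varepsilon\le1$. The planar Gagliardo–Nirenberg inequalities yield

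$$|\mathcal T(U)|\le C\big(\|U\|_{L^\infty}\|U\|_1\|U\|_2+\|U\|_{W^{1,3}}^3\big)\le C\|U\|^{1/2}\|U\|_1\|U\|_2^{3/2}.$$

Hence $\mathcal E'+\frac{c_0}2D\le CR^2\|U\|_1^2\mathcal E$, and $X(t)\le CR^2e^{CR^4}$.

**Case (d).** By (2.4), $|\mathcal T(U)|\le C(ED)^{3/4}$. So $\mathcal E'+\frac{c_0}2D\le C\mathcal E^3$, which gives $X(t)\le CR^2$ for $t\le c_*R^{-4}$. ∎

### Proof of Corollary 3

We have $r_0\to0$. For each finite $T<T_*$, (1.4) holds with some $R$, so Theorem 1 applies.

If $T_*=\infty$, then (3.10) gives $\int_0^\infty\|v\|_1^2<\infty$. So $\|v\|_1$ is as small as we like at some time. The right side of (3.11) is at most $C\|v\|_1\|v\|_2^2$, and is therefore absorbed from that time on. Thus (1.4) holds with $T=\infty$ for some $R$.

In the plane, (3.11) gives $\mathcal E_v'\le C\|v\|^2\|v\|_1^2\mathcal E_v$. By (3.10), $v$ is then global. ∎

### Proof of Proposition 4

Choose $q_*\in C_c^\infty(\Omega)$ with $\int aq_*=0$ and $q_*\nabla g\times\nabla q_*\not\equiv0$. Take $u_0=0$, $\rho_0=b+\varepsilon aq_*$ and $v=0$. Then $r_0=0$, and case (d) applies.

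Put $\varphi=P(ab^{-1}q_*\nabla q_*)$. Since $a/b=1/((\gamma-1)g)$, this smooth field has nonzero curl. In particular $\varphi\ne0$.

The operator $L$, with the condition $u\cdot n=0$, is skew-adjoint in the weighted $L^2$ space. For fixed $\tau$, (3.3) gives $\int_0^{\varepsilon\tau}\|f\|\,dt=O(\varepsilon^{1/2})$. By Duhamel's formula,

$$U(\varepsilon\tau)\to(q^\tau,u^\tau):=e^{-\tau L}(q_*,0)\quad\text{in }L^2.$$

By (4.4) and Proposition 7, $\frac d{dt}(\tilde y,\varphi)_b=O(\varepsilon)$ in $L^2_t$. So $(\tilde y(\varepsilon\tau)-\tilde y(0),\varphi)_b=O(\varepsilon^{3/2})$. Also $y(0)=0$, and

$$\int H_b[\rho u]\cdot\varphi=(y,\varphi)_b+\int(\rho-b)u\cdot\varphi.$$

Therefore

$$\varepsilon^{-1}\int H_b[\rho u](\varepsilon\tau)\cdot\varphi\ \longrightarrow\ -B\big(\nabla A^{-1}(q^\tau-q_*),\varphi\big)+\int aq^\tau u^\tau\cdot\varphi.$$

The last term equals $-\tau\|\varphi\|_b^2+o(\tau)$, so it is nonzero for a small fixed $\tau$. Replacing $q_*$ by $-q_*$ leaves it unchanged and reverses the sign of the first term. For at least one of the two signs the limit is nonzero. ∎

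## 7. Generic domains are nonresonant

We prove Theorem 2. The embeddings form an open subset of a Fréchet space, hence a Baire space. Each $\lambda_j$ is continuous in $\Phi$ by the min–max principle. It thus suffices to show that no relation $\lambda_j+\lambda_k=\lambda_l$ holds on a nonempty open set $\mathcal U$.

Suppose one does, and write it as $\sigma_1+\sigma_2=\sigma_3$. Put $\iota_1=\iota_2=1$ and $\iota_3=-1$.

Multiplicities are upper semicontinuous. Restrict $\mathcal U$ to a neighbourhood of a point where the sum of the three multiplicities is least. Then all three multiplicities are constant on $\mathcal U$, so these eigenvalues do not split under perturbation.

**Step 1: first variation.** Fix a domain $\Omega$ from $\mathcal U$ and $\zeta\in C^\infty(\partial\Omega)$. Extend $\zeta n$ to a smooth vector field $X$, and put $\Omega_s=(I+sX)\Omega$. Let $\sigma$ be one of the three frequencies, and let $\phi$ be any real normalized eigenfunction for $\sigma^2$.

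Pull the eigenvalue problem back to $\Omega$. By elliptic regularity, the resolvent depends smoothly on $s$ in every Sobolev norm, and so does the Riesz projection of the unsplit eigenvalue. Apply this projection to $\phi+s\tilde\phi$ and normalize, where $\tilde\phi$ is any element of the eigenspace orthogonal to $\phi$. We obtain a smooth family of normalized eigenfunctions $\phi(s)$ on $\Omega_s$.

Let $\phi'$ be its derivative at $s=0$ with $x$ fixed, and let $\nabla_\tau$ be the tangential gradient. The unit normal varies by $-\nabla_\tau\zeta$. Differentiating the equation and the boundary condition gives

$$(A-\sigma^2)\phi'=(\sigma^2)'\phi,\qquad\partial_n\phi'=\nabla_\tau\zeta\cdot\nabla\phi-\zeta\,\nabla^2\phi(n,n).\tag{7.1}$$

From here on, $A$ denotes the differential expression. Differentiating the normalization and the Rayleigh quotient gives

$$2(\phi',\phi)_a=-\int_{\partial\Omega}\zeta a\phi^2,\qquad(\sigma^2)'=\int_{\partial\Omega}\zeta\,(b|\nabla\phi|^2-\sigma^2a\phi^2).\tag{7.2}$$

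The term $s\tilde\phi$ adds $\tilde\phi$ to $\phi'$. We choose it so that the projection of $\phi'$ onto the eigenspace is a multiple of $\phi$.

Now $\sum\iota_m\sigma_m'=0$ for every $\zeta$. So for any real normalized eigenfunctions $\phi_m$ belonging to $\sigma_m^2$,

$$\sum_{m=1}^3\frac{\iota_m}{\sigma_m}\big(b|\nabla\phi_m|^2-\sigma_m^2a\phi_m^2\big)=0\quad\text{on }\partial\Omega.\tag{7.3}$$

This holds for every domain from $\mathcal U$.

**Step 2: an oscillating variation.** We show that the gradient terms in (7.3) cancel among themselves. Take $\zeta=\chi\cos(N\theta)$, where $\chi,\theta\in C^\infty(\partial\Omega)$ and $\nabla_\tau\theta\ne0$ on $\operatorname{supp}\chi$. We let $N\to\infty$.

Put $\beta_m=\chi\nabla_\tau\theta\cdot\nabla\phi_m$. By (7.1) and (7.2),

$$\sigma_m'=O(1),\qquad\partial_n\phi_m'=-N\beta_m\sin(N\theta)+O(1).$$

Use normal coordinates $x=x'-zn(x')$ with $x'\in\partial\Omega$. Let $\vartheta(z)$ be a cutoff equal to $1$ near $0$, and define

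$$W_m=-\frac{\beta_m}{|\nabla_\tau\theta|}\,\vartheta(z)\operatorname{Im}e^{NS},\qquad S=i\theta(x')-z|\nabla_\tau\theta(x')|.$$

Then $\partial_nW_m=-N\beta_m\sin(N\theta)$. Since $\nabla S\cdot\nabla S=O(z)$,

$$|(A-\sigma_m^2)W_m|\le C(N+N^2z)e^{-cNz}.$$

The right side has bounded integral in $z$. By the trace theorem on the surfaces $z=\text{const}$, $(A-\sigma_m^2)W_m$ is therefore bounded in $(H^1)'$.

Thus $\phi_m'-W_m$ solves a Neumann problem for $A-\sigma_m^2$ with data bounded in $(H^1)'$. Its projection onto the eigenspace is bounded, by (7.2) and our choice of $\tilde\phi$. By the Fredholm alternative, $\phi_m'-W_m$ is bounded in $H^1$. So its traces are precompact in $L^2(\partial\Omega)$, and $\phi_m'$ is bounded in $L^2(\partial\Omega)$.

Differentiate (7.3) along $\Omega_s$. Since $\nabla\phi_m$ is tangential,

$$\sum_m\frac{\iota_m}{\sigma_m}\,b\,\nabla\phi_m\cdot\nabla_\tau\phi_m'=O(1)\quad\text{in }L^2(\partial\Omega).$$

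Multiply by $\zeta/N$ and integrate by parts on $\partial\Omega$:

$$\sum_m\frac{\iota_m}{\sigma_m}\int_{\partial\Omega}b\,\beta_m\sin(N\theta)\,\phi_m'=O(N^{-1}).$$

On $\operatorname{supp}\chi$ we have $\sin(N\theta)\rightharpoonup0$ and $\sin^2(N\theta)\rightharpoonup\frac12$. By precompactness, $\phi_m'-W_m$ contributes nothing in the limit. The contribution of $W_m$ gives

$$\int_{\partial\Omega}\frac{b\chi^2}{|\nabla_\tau\theta|}\sum_m\frac{\iota_m}{\sigma_m}(\nabla_\tau\theta\cdot\nabla\phi_m)^2=0.$$

As $\chi$ and $\theta$ are arbitrary, $\sum\iota_m\sigma_m^{-1}(e\cdot\nabla\phi_m)^2=0$ for every tangent vector $e$. Summing over an orthonormal tangent basis and using (7.3), we obtain

$$\sum_m\frac{\iota_m}{\sigma_m}|\nabla_\tau\phi_m|^2=0,\qquad\sum_m\iota_m\sigma_m\phi_m^2=0\quad\text{on }\partial\Omega.$$

**Step 3: $\phi_3$ is locally constant on the boundary.** Put $p_m=\sqrt{\sigma_m}\,\phi_m|_{\partial\Omega}$. The last two identities become

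$$|\nabla_\tau p_3|^2=\frac{\sigma_3^2}{\sigma_1^2}|\nabla_\tau p_1|^2+\frac{\sigma_3^2}{\sigma_2^2}|\nabla_\tau p_2|^2,\qquad p_3^2=p_1^2+p_2^2.$$

Where $p_3\ne0$, differentiating the second identity and applying Cauchy–Schwarz gives

$$|\nabla_\tau p_3|^2\le|\nabla_\tau p_1|^2+|\nabla_\tau p_2|^2.$$

Since $\sigma_3>\sigma_1$ and $\sigma_3>\sigma_2$, all three gradients vanish there. Hence $\nabla_\tau(p_3^2)=0$ everywhere, and $\phi_3$ is constant on each component of $\partial\Omega$. This holds for every domain from $\mathcal U$.

**Step 4: contradiction.** We now have $\nabla\phi_3=0$ on $\partial\Omega$. Therefore, on the boundary,

$$\nabla^2\phi_3(n,n)=\Delta\phi_3=-\sigma_3^2ab^{-1}\phi_3.$$

For arbitrary $\zeta$, (7.1) becomes

$$\partial_n\phi_3'=\sigma_3^2ab^{-1}\phi_3\,\zeta.\tag{7.4}$$

Step 3 applied to $\Omega_s$ shows that $\phi_3'$ is also locally constant on $\partial\Omega$. So $\phi_3'$ belongs to

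$$\{p\in C^\infty(\overline\Omega):\ (A-\sigma_3^2)p\in\mathbb R\phi_3,\ \ p\text{ is locally constant on }\partial\Omega\}.$$

This space does not depend on $\zeta$. It is finite-dimensional, because $\partial\Omega$ has finitely many components and Dirichlet eigenspaces are finite-dimensional.

Since $\zeta$ is arbitrary, (7.4) forces $\phi_3=0$ on $\partial\Omega$. Then $\phi_3$ has zero Cauchy data, and unique continuation gives $\phi_3\equiv0$. This contradicts its normalization and proves Theorem 2. ∎
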